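\documentclass[reqno]{amsart}

\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rough Multilinear Singular Integrals]{Rough Multilinear Singular Integrals with Minimal Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how close to $L^1$ one can take the inputs of an $m$-linear homogeneous singular integral whose angular part is merely bounded. For $n\ge2$ and $\alpha_i>0$, these operators and their maximal truncations satisfy a weak type estimate on $L(\log L)^{\alpha_1}\times\cdots\times L(\log L)^{\alpha_m}$ if and only if $\alpha_i+\alpha_l\ge1$ for all $i\ne l$. The same conditions characterize the almost everywhere existence of principal values. In particular, for every $m\ge2$, the largest Orlicz space on which all these operators are defined is $L(\log L)^{1/2}$. This is the sharp substitute for the $L^1\times\cdots\times L^1\to L^{1/m,\infty}$ estimate, which was recently disproved by Honz\'ik \cite{Hon}. We also prove a sparse bound with the same Orlicz averages.
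\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded function with mean value zero on the unit sphere of $\R^n$. The rough singular integral associated with $\Omega$ is
$$
L_\Omega(f)(x)=\mathrm{p.v.}\int_{\R^n}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy .
$$
Calder\'on and Zygmund \cite{CZ} showed that $L_\Omega$ is bounded on $L^p$ for $1<p<\infty$. Its weak type $(1,1)$ was obtained in the plane by Christ \cite{Ch}, Christ and Rubio de Francia \cite{CR}, and Hofmann \cite{Hof}, and in all dimensions by Seeger \cite{See}. In the linear theory, therefore, the roughness of the kernel costs nothing at the endpoint.

The multilinear version of this operator goes back to Coifman and Meyer \cite{CM}. Fix $m\ge2$. From now on $\Omega$ denotes a bounded function with mean value zero on $\mathbb S^{mn-1}$, and $K(\vec y\,)=\Omega(\vec y/|\vec y\,|)|\vec y\,|^{-mn}$ for $\vec y=(y_1,\dots,y_m)\in\R^{mn}\setminus\{0\}$. For integrable functions $\vec f=(f_1,\dots,f_m)$ on $\R^n$ we set
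\begin{gather}
T^\epsilon_\Omega(\vec f\,)(x)=\int_{|\vec y\,|>\epsilon}K(\vec y\,)f_1(x-y_1)\cdots f_m(x-y_m)\,d\vec y,\notag\\
T^*_\Omega(\vec f\,)=\sup_{\epsilon>0}|T_\Omega^\epsilon(\vec f\,)|,\qquad
T_\Omega(\vec f\,)=\lim_{\epsilon\to0}T_\Omega^\epsilon(\vec f\,).\label{eq:pv}
\end{gather}

When $\Omega$ is Lipschitz, Grafakos and Torres \cite{GT} proved that $T_\Omega$ maps $L^{p_1}\times\cdots\times L^{p_m}$ to $L^p$ for $1<p_i<\infty$ and $1/p=\sum1/p_i$, and also $L^1\times\cdots\times L^1$ to $L^{1/m,\infty}$. For bounded $\Omega$, the first of these results is due to Grafakos, He, and Honz\'ik \cite{GHH} when $m=2$, and to Grafakos, He, Honz\'ik, and Park \cite{GHHP1} in general. Dosidis and Slav\'ikov\'a \cite{DS} treated unbounded $\Omega$ close to $L^1$. The maximal operator was studied in \cite{GHHP2} and by Park \cite{Park}.

The endpoint turned out to differ from the linear one. Grafakos, He, and Slav\'ikov\'a \cite{GHS} gave bilinear counterexamples with $\Omega\in L^q(\mathbb S^1)$, $q<\infty$. Recently Honz\'ik \cite{Hon} showed that, even for bounded $\Omega$, the weak type estimate can fail as soon as two of the $p_i$ are equal to $1$. Cen \cite{Cen} proved that on the line it does hold when only one of them is.

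These results leave open the question of what should replace $L^1\times\cdots\times L^1$, and whether the limit in \eqref{eq:pv} exists for functions near $L^1$. We answer both questions in dimensions $n\ge2$. For $\alpha>0$ let
$$
\Phi_\alpha(t)=t\log^\alpha(e+t),
$$
and let $L(\log L)^\alpha$ consist of the functions $f$ on $\R^n$ with $\int\Phi_\alpha(|f|)<\infty$. Our main result reads as follows.

\begin{thm}\label{thm:main}
Let $m\ge2$, $n\ge2$, and $\alpha_1,\dots,\alpha_m>0$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] The exponents satisfy
\begin{equation}\label{eq:cond}
\alpha_i+\alpha_l\ge1\qquad\text{for all } i\ne l .
\end{equation}
\item[(b)] There is a constant $C$ such that
\begin{equation}\label{eq:weak}
\abs{\big\{T^*_\Omega(\vec f\,)>\norm{\Omega}_{L^\infty}\lambda_1\cdots\lambda_m\big\}}
\le C\sum_{i=1}^m\int_{\R^n}\Phi_{\alpha_i}\Big(\frac{|f_i|}{\lambda_i}\Big)dx
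\end{equation}
for every $\Omega$, all $f_i\in L(\log L)^{\alpha_i}$, and all $\lambda_i>0$.
\item[(c)] For every $\Omega$, estimate \eqref{eq:weak} holds with $|T_\Omega|$ in place of $T_\Omega^*$ for bounded compactly supported $f_i$, with a constant that may depend on $\Omega$.
\item[(d)] For every $\Omega$ and all $f_i\in L(\log L)^{\alpha_i}$, the limit in \eqref{eq:pv} exists and is finite almost everywhere.
\end{enumerate}
When $n=1$, statement \textup{(a)} still implies the other three.
\end{thm}

When all inputs are taken in the same space, the optimality holds among all Orlicz spaces, and the answer depends on neither $m$ nor $n$.

\begin{cor}\label{cor:half}
Let $m,n\ge2$ and let $\Psi$ be a Young function. The limit in \eqref{eq:pv} exists almost everywhere for every $\Omega$ and all $f_1,\dots,f_m\in L^\Psi([0,1]^n)$ if and only if $L^\Psi([0,1]^n)\subset L(\log L)^{1/2}$.
\end{cor}

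\begin{rem}
Taking $\lambda_i$ to be $t\ge1$ times the Luxemburg norm of $f_i$ in \eqref{eq:weak}, one sees that $T^*_\Omega$ maps $L(\log L)^{\alpha_1}\times\cdots\times L(\log L)^{\alpha_m}$ to $L^{1/m,\infty}(F)$ for every set $F$ of finite measure. We do not claim that \eqref{eq:cond} is necessary when $n=1$, and we do not treat the case where some $\alpha_i$ vanishes.
\end{rem}

The proof has features in common with the key lemma of Grafakos and Nguyen \cite[Lemma 4.1]{GN} on multilinear Fourier multipliers, which extends an argument of Miyachi and Tomita \cite{MT}. There the cancellation of one atom is used at a time, and the kernel is measured in $L^2$ in all the remaining variables. This gives a pointwise bound by a product of $m$ functions. A quantity that can be charged to any one of the atoms is then shared among them by a weighted geometric mean, a device that we borrow.

Rough kernels do not satisfy the Sobolev hypothesis of \cite{GN}, and we use their homogeneity instead. It reduces the factor attached to the distinguished input to averages of a Fourier transform along rays, and these are small by a classical argument of Wiener. It follows that cancellation is lost essentially only at scales where two inputs are large at the same time. If these inputs have heights $2^{L_1}$ and $2^{L_2}$, then about $\min(L_1,L_2)$ scales are lost, and the inequality $\min(L_1,L_2)\le L_1^{\alpha_1}L_2^{\alpha_2}$ is the source of \eqref{eq:cond}.

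Several other ideas come from earlier work. Grouping the Calder\'on--Zygmund cubes by their size relative to the kernel, and gaining in $L^2$, is due to Christ \cite{Ch}. The frequency decomposition follows \cite{DR,GHH}. Splitting a function by height, and accepting a trivial bound on a number of scales that depends on the height, is a device of Seeger, Tao, and Wright \cite{STW}. Our example is a quantitative form of the failure discovered in \cite{Hon}, and as there its first two inputs have separated supports.

The paper is organized as follows. Section 2 collects notation and known facts. In Section 3 we regularize the truncations and state the pointwise factorization. Section 4 proves the sufficiency of \eqref{eq:cond}, and Section 5 proves its necessity. Section 6 contains the sparse bound. The proofs of two technical lemmas are postponed to Section 7.

\section{Preliminaries and known results}

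We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $m$, $n$, the $\alpha_i$, and the Lebesgue exponents involved. The side length of a cube $Q$ is $\ell(Q)$, and $\ell(Q)=2^{j(Q)}$ when $Q$ is dyadic. We denote by $M$ the Hardy--Littlewood maximal operator, and we set
$$
P_jf(x)=2^{-jn}\int_{|y|\le2^{j+2}}f(x-y)\,dy,\qquad j\in\mathbb Z .
$$
Clearly
\begin{equation}\label{eq:PM}
P_j|f|(x)\lesssim Mf(x')\qquad\text{whenever } |x-x'|\le\sqrt n\,2^j .
\end{equation}

Fix a Schwartz function $\phi$ on $\R^n$ with $\widehat\phi=1$ on $\{|\xi|\le1\}$ and $\widehat\phi=0$ on $\{|\xi|\ge2\}$. Let $S_\nu$ be the Fourier multiplier operator with symbol $\widehat\phi(2^{-\nu}\xi)$, and let $\Delta_\nu=S_\nu-S_{\nu-1}$. The spectrum of $\Delta_\nu f$ lies in $\{2^{\nu-1}\le|\xi|\le2^{\nu+1}\}$.

The next theorem is the only result on rough operators that we use. It is due to Park \cite{Park}; the case $p_1=\cdots=p_m=2$ is in \cite{GHHP2}.

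\begin{thm}[\cite{GHHP2,Park}]\label{thm:Lp}
Let $1<p_1,\dots,p_m<\infty$ and $1/p=1/p_1+\cdots+1/p_m$. Then
$$
\|T^*_\Omega(\vec f\,)\|_{L^p}\lesssim\norm{\Omega}_{L^\infty}\prod_{i=1}^m\norm{f_i}_{L^{p_i}} .
$$
\end{thm}

We also need two standard lemmas, whose short proofs we include.

\begin{lem}\label{lem:Marc}
Let $\mathcal Q$ be a family of disjoint dyadic cubes with $\sum_Q|Q|\le V$. Suppose that $\mu_{Q,s}\ge0$ is supported in $Q$ and that $\sum_{s\ge1}\norm{\mu_{Q,s}}_{L^1}\le|Q|$. Then
$$
\Big\|\sum_{s\ge1}\sum_{Q\in\mathcal Q}P_{j(Q)+s}\,\mu_{Q,s}\Big\|_{L^p}\lesssim V^{1/p},\qquad1\le p<\infty .
$$
\end{lem}

\begin{proof}
Pair the sum with $h\ge0$. The operators $P_j$ are symmetric, so by \eqref{eq:PM} the result is at most a multiple of
$$
\sum_Q|Q|\inf_QMh\le\int_{\bigcup Q}Mh\lesssim V^{1/p}\norm{h}_{L^{p'}}. \qedhere
$$
\end{proof}

\begin{lem}\label{lem:partial}
Let $k\in\mathbb Z$, and let $(F_j)$ be a finite family in $L^2$ such that $F_j$ has spectrum in $\{2^{k-j-2}\le|\xi|\le2^{k-j+2}\}$. Then
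$$
\Big\|\sup_J\Big|\sum_{j\ge J}F_j\Big|\Big\|_{L^2}^2\lesssim\sum_j\norm{F_j}_{L^2}^2 .
$$
\end{lem}

\begin{proof}
We may restrict $j$ and $J$ to one residue class modulo $5$. Then the $F_j$ are orthogonal, and $\sum_{j\ge J}F_j=S_{k-J+2}(\sum_jF_j)$ is dominated by a multiple of $M(\sum_jF_j)$.
\end{proof}

\section{Regularization of the truncations}

In Sections 3, 4, 6, and 7 we allow any $n\ge1$ and normalize $\norm{\Omega}_{L^\infty}=1$. We choose the dyadic pieces of $K$ to be averages of sharp truncations:
\begin{equation}\label{eq:Kj}
K_j(\vec y\,)=\frac1{\log2}\int_{2^j}^{2^{j+1}}K(\vec y\,)\chi_{\{t\le|\vec y\,|\le2t\}}\frac{dt}t .
\end{equation}
Then $K_j=2^{-jmn}K_0(2^{-j}\cdot)$ is supported in $\{2^j\le|\vec y\,|\le2^{j+2}\}$ and is bounded by $2^{-jmn}$. The sum $\sum_{j\ge J}K_j$ vanishes for $|\vec y\,|\le2^J$, equals $K$ for $|\vec y\,|\ge2^{J+1}$, and never exceeds $|K|$ in modulus.

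Let $T_j$ be the $m$-linear operator with kernel $K_j$. We have
\begin{equation}\label{eq:size}
|T_j(\vec f\,)|\le\prod_{i=1}^mP_j|f_i| ,
\end{equation}
and, if $2^{J-1}<\epsilon\le2^J$,
\begin{equation}\label{eq:trunc}
\Big|T^\epsilon_\Omega(\vec f\,)-\sum_{j\ge J}T_j(\vec f\,)\Big|\lesssim\prod_{i=1}^mP_J|f_i| .
\end{equation}

We now let the kernel act on one function and measure it in $L^2$ in the other variables (compare \cite{GN}). Define
$$
H^1_jf(x)=\bigg(2^{j(m-1)n}\int_{\R^{(m-1)n}}\Big|\int_{\R^n}K_j(x-y,z)f(y)\,dy\Big|^2dz\bigg)^{1/2},
$$
and define $H^i_j$ in the same way, with $x-y$ placed in the $i$-th position. The Cauchy--Schwarz inequality in $z$ gives, for every $1\le i\le m$, the factorization
\begin{equation}\label{eq:factor}
|T_j(\vec f\,)(x)|\le H^i_jf_i(x)\prod_{l\ne i}\big(P_j(|f_l|^2)(x)\big)^{1/2}.
\end{equation}

The distinguished factor is controlled by the following lemma, which is proved in Section 7. Decay estimates of the kind in part (ii) underlie the $L^p$ theory \cite{GHH,GHHP1}. The point of part (iii) is that it requires no bound on the height of the functions $b_Q$.

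\begin{lem}\label{lem:single}
Let $1\le i\le m$ and $j\in\mathbb Z$.
\begin{enumerate}
\item[(i)] If $\rho\in L^1$ and $f\in L^2$, then $\|H^i_j(\rho*f)\|_{L^2}\le\norm{\rho}_{L^1}\|H^i_jf\|_{L^2}$.
\item[(ii)] If $f\in L^2$ has spectrum in $\{|\xi|\ge2^{k-j}\}$, then $\|H^i_jf\|_{L^2}\lesssim2^{-k/2}\norm{f}_{L^2}$.
\item[(iii)] Let $s\ge1$ and $B=\sum_Qb_Q$, where $Q$ runs over a finite family of dyadic cubes of side $2^{j-s}$. Suppose that $b_Q$ is bounded and supported in $Q$, that $\int b_Q=0$, and that $\norm{b_Q}_{L^1}\le|Q|$. Then
$$
\|H^i_jB\|_{L^2}^2\lesssim2^{-s/2}\sum_Q|Q| .
$$
\end{enumerate}
\end{lem}

\section{The proof of the main result}

Here we show that \eqref{eq:cond} implies (b), (c), and (d). We prove a slightly stronger statement, which will also give the sparse bound. For an open set $E\subset\R^n$, call $\epsilon>0$ \emph{admissible at} $x$ if $\dist(x,E^c)\le\sqrt n\,\epsilon$, and put
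$$
T^E_\Omega(\vec f\,)(x)=\sup\big\{|T^\epsilon_\Omega(\vec f\,)(x)|:\ \epsilon\text{ is admissible at }x\big\}.
$$
Note that $T^E_\Omega=T^*_\Omega$ on $E^c$.

\begin{prop}\label{prop:local}
Let $\alpha_1,\dots,\alpha_m>0$ satisfy \eqref{eq:cond}. Let $f_1,\dots,f_m$ be bounded functions with $\sum_i\int\Phi_{\alpha_i}(|f_i|)\le V$. Then there is an open set $E$ such that
$$
|E|\le C_0V\qquad\text{and}\qquad\|T^E_\Omega(\vec f\,)\|_{L^r}\lesssim V^{1/r}\quad\text{for all }2\le r<\infty ,
$$
where $C_0$ depends only on $m$, $n$, and the $\alpha_i$.
\end{prop}

\begin{proof}
\emph{Step 1: decomposition by height.} Let $\mathcal Q_i$ be the family of Calder\'on--Zygmund cubes of $\Phi_{\alpha_i}(|f_i|)$ at level $1$. These are disjoint dyadic cubes with
$$
\sum_{Q\in\mathcal Q_i}|Q|\le V,\qquad\int_Q\Phi_{\alpha_i}(|f_i|)\le2^n|Q| ,
$$
and $|f_i|\le1$ almost everywhere outside their union. For $L\in\mathbb D=\{1,2,4,8,\dots\}$ and $Q\in\mathcal Q_i$ set
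$$
f_i^L=f_i\chi_{\{2^L<|f_i|\le4^L\}},\qquad
b^L_{i,Q}=\Big(f_i^L-\frac1{|Q|}\int_Qf_i^L\Big)\chi_Q,\qquad
b_i^L=\sum_{Q\in\mathcal Q_i}b^L_{i,Q}.
$$
Only finitely many of the $b_i^L$ are nonzero. Let $b_i^0=f_i-\sum_{L\in\mathbb D}b_i^L$. Then
\begin{equation}\label{eq:b}
\|b_i^0\|_{L^\infty}\lesssim1,\quad\|b_i^0\|_{L^1}\le V,\quad
\|b^L_{i,Q}\|_{L^\infty}\le2\cdot4^L,\quad\|b^L_{i,Q}\|_{L^1}\le2^{n+1}|Q| .
\end{equation}
Since $L\lesssim\log(e+|f_i|)$ where $f_i^L\ne0$, we also have
\begin{equation}\label{eq:orlicz}
\sum_{L\in\mathbb D}L^{\alpha_i}\|b^L_{i,Q}\|_{L^1}\lesssim\int_Q\Phi_{\alpha_i}(|f_i|)\lesssim|Q| .
\end{equation}
Hence the function
$$
G_i=|b_i^0|+\sum_{L\in\mathbb D}L^{\alpha_i}|b_i^L|
$$
dominates $|f_i|$ and satisfies $\norm{G_i}_{L^1}\lesssim V$.

Let $E$ be the union, over all $i$ and all $Q\in\mathcal Q_i$, of the open sets
$$
\{MG_i>1\}\qquad\text{and}\qquad\{x:\ \dist(x,Q)<(\sqrt n+5)\ell(Q)\}.
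$$
Then $|E|\le C_0V$.

\emph{Step 2: reduction to one distinguished input.} Fix $r$. Let $\epsilon$ be admissible at $x$, and define $J$ by $2^{J-1}<\epsilon\le2^J$. There is a point $x'\notin E$ with $|x-x'|\le\sqrt n\,2^J$, so \eqref{eq:PM} gives
\begin{equation}\label{eq:avg}
P_jG_i(x)\lesssim1\qquad\text{for all } j\ge J\text{ and all }i .
\end{equation}
Moreover, if $j\ge J$ and a cube $Q\in\mathcal Q_i$ is within distance $2^{j+2}$ of $x$, then
$$
(\sqrt n+5)\ell(Q)\le\dist(x',Q)\le(\sqrt n+4)2^j .
$$
Thus only cubes with $j(Q)\le j-1$ contribute to $T_j$ at the point $x$.

Write $\vec b^{\,0}=(b_1^0,\dots,b_m^0)$. By \eqref{eq:trunc} and \eqref{eq:avg},
$$
|T^\epsilon_\Omega(\vec f\,)(x)|\lesssim T^*_\Omega(\vec b^{\,0})(x)+\min\big(1,MG_1(x)\big)
+\Big|\sum_{j\ge J}\big(T_j(\vec f\,)-T_j(\vec b^{\,0})\big)(x)\Big| .
$$
The first term on the right has $L^r$ norm $\lesssim V^{1/r}$, by \eqref{eq:b} and Theorem \ref{thm:Lp} with all $p_i=mr$. So does the second, by the weak type $(1,1)$ of $M$.

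In the third term we expand every $f_l$ as $\sum_{L_l\in\{0\}\cup\mathbb D}b_l^{L_l}$. We group the resulting terms by the value $L=\max_lL_l\in\mathbb D$ and by the first index $i$ at which this maximum is attained. This gives
$$
T_j(\vec f\,)-T_j(\vec b^{\,0})=\sum_{i=1}^m\sum_{L\in\mathbb D}T_j(F_1,\dots,F_{i-1},b_i^L,F_{i+1},\dots,F_m),
$$
where $F_l=\sum_{L'<L}b_l^{L'}$ for $l<i$ and $F_l=\sum_{L'\le L}b_l^{L'}$ for $l>i$. All values of $i$ are handled in the same way, so we take $i=1$. Put
$$
B^L_\nu=\sum_{Q\in\mathcal Q_1,\ j(Q)=\nu}b^L_{1,Q}.
$$
We are left with estimating
\begin{equation}\label{eq:left}
\sum_{L\in\mathbb D}\sum_{s\ge1}\Big|\sum_{j\ge J}T_j(B^L_{j-s},F_2,\dots,F_m)(x)\Big| .
\end{equation}
The rearrangements are justified because all the functions are integrable and $|K_j|\le2^{-jmn}$.

The terms in which the other inputs are not too large are handled by the next lemma, whose proof is in Section 7.

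\begin{lem}[The key lemma]\label{lem:key}
Let $s,L\ge1$ be integers, and let $\mathcal Q$ be a family of disjoint dyadic cubes with $\sum_Q|Q|\le V$. Suppose that $b_Q$ is supported in $Q$ and that
$$
\int b_Q=0,\qquad\norm{b_Q}_{L^1}\le|Q|,\qquad\norm{b_Q}_{L^\infty}\le4^L .
$$
Set $B_\nu=\sum_{j(Q)=\nu}b_Q$. If $\norm{u_l}_{L^\infty}\le1$ and $\norm{u_l}_{L^2}^2\le V$ for $2\le l\le m$, then for $2\le r<\infty$
$$
\Big\|\sup_J\Big|\sum_{j\ge J}T_j(B_{j-s},u_2,\dots,u_m)\Big|\Big\|_{L^r}\lesssim\big(L\,2^{-s/5}\big)^{\frac1{2r}}\,V^{1/r}.
$$
\end{lem}

\emph{Step 3: sharing the loss.} Set $\delta=1/(40mr)$ and $Z_{s,L}=\sum_jP_j|B^L_{j-s}|$. Since $|F_l|\le G_l$, estimates \eqref{eq:size} and \eqref{eq:avg} show that the term of \eqref{eq:left} with indices $(L,s)$ is at most a multiple of $Z_{s,L}(x)$. We use this bound when $s\le20\log_2L$.

When $s>20\log_2L$, we write $F_l=u_l+v_l$, where $u_l$ collects the pieces $b_l^{L'}$ of $F_l$ with $L'\le\delta s$ and $v_l$ collects the others. Then
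$$
|u_l|\le G_l,\qquad\norm{u_l}_{L^\infty}\lesssim4^{\delta s},\qquad|v_l|\le(\delta s)^{-\alpha_l}G_l\lesssim s^{\alpha_1-1}G_l .
$$
The last inequality is the only place where \eqref{eq:cond} is used. Also, $v_l=0$ unless $s<L/\delta$, because $F_l$ contains no piece with $L'>L$. Now
\begin{align*}
T_j(B^L_{j-s},F_2,\dots,F_m)={}&T_j(B^L_{j-s},u_2,\dots,u_m)\\
&+\sum_{l=2}^mT_j(B^L_{j-s},u_2,\dots,u_{l-1},v_l,F_{l+1},\dots,F_m).
\end{align*}
We apply \eqref{eq:size} and \eqref{eq:avg} to the terms that contain some $v_l$. It follows that \eqref{eq:left} is at most a multiple of
\begin{equation}\label{eq:two}
\sum_{L\in\mathbb D}\sum_{s\ge1}c_{s,L}Z_{s,L}(x)+\sum_{L\in\mathbb D}\ \sum_{s>20\log_2L}U_{s,L}(x),
\end{equation}
where
\begin{gather*}
c_{s,L}=\chi_{\{s\le20\log_2L\}}+s^{\alpha_1-1}\chi_{\{s<L/\delta\}},\\
U_{s,L}=\sup_{J'}\Big|\sum_{j\ge J'}T_j(B^L_{j-s},u_2,\dots,u_m)\Big| .
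\end{gather*}
Expression \eqref{eq:two} no longer depends on $\epsilon$.

Since $\alpha_1>0$, we have $\sum_sc_{s,L}\lesssim L^{\alpha_1}$. By \eqref{eq:orlicz}, the functions $\mu_{Q,s}=\sum_Lc_{s,L}|b^L_{1,Q}|$ therefore satisfy $\sum_s\norm{\mu_{Q,s}}_{L^1}\lesssim|Q|$. Lemma \ref{lem:Marc} shows that the first sum in \eqref{eq:two} has $L^r$ norm $\lesssim V^{1/r}$.

For the second sum we apply Lemma \ref{lem:key} to $2^{-n-1}b^L_{1,Q}$ and to $c\,4^{-\delta s}u_l$, where $c>0$ is a small constant. The hypotheses follow from \eqref{eq:b} and from $\norm{u_l}_{L^1}\le\norm{G_l}_{L^1}\lesssim V$. We obtain
$$
\norm{U_{s,L}}_{L^r}\lesssim4^{(m-1)\delta s}\big(L\,2^{-s/5}\big)^{\frac1{2r}}V^{1/r}\le L^{\frac1{2r}}\,2^{-\frac s{20r}}\,V^{1/r}.
$$
The sum over $s>20\log_2L$ is $\lesssim L^{-\frac1{2r}}V^{1/r}$, which is summable over $L\in\mathbb D$. This proves the proposition.
\end{proof}

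\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
Assume \eqref{eq:cond}. To prove (b) we may take all $\lambda_i=1$. Let $V=\sum_i\int\Phi_{\alpha_i}(|f_i|)$. If the $f_i$ are bounded, Proposition \ref{prop:local} gives
$$
\big|\{T^*_\Omega(\vec f\,)>1\}\big|\le|E|+\|T^E_\Omega(\vec f\,)\|_{L^2}^2\lesssim V .
$$
In general, the functions $f_i\chi_{\{|f_i|\le N\}}$ converge to $f_i$ in $L^1$. Each $T^\epsilon_\Omega$ then converges pointwise, and Fatou's lemma gives (b).

We turn to (d). The limit in \eqref{eq:pv} exists everywhere when the inputs $g_i$ lie in $C_c^\infty$, because $\Omega$ has mean value zero. Hence
$$
\limsup_{\epsilon,\epsilon'\to0}|T_\Omega^\epsilon(\vec f\,)-T_\Omega^{\epsilon'}(\vec f\,)|
\le2\sum_{i=1}^mT^*_\Omega(g_1,\dots,g_{i-1},f_i-g_i,f_{i+1},\dots,f_m).
$$
Given $\eta,t>0$, apply \eqref{eq:weak} to the $i$-th term with $\lambda_i=\eta t^{1-m}$ and $\lambda_l=t$ for $l\ne i$. Let $g_l\to f_l$ in the norm of $L(\log L)^{\alpha_l}$, in which $C_c^\infty$ is dense, and then let $t\to\infty$. It follows that the left-hand side exceeds $2m\eta$ only on a null set. This proves (d). Finally, (c) follows from (b) and (d).
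\end{proof}

\section{Minimality of conditions}

We now show that a single kernel rules out every larger class of inputs. Let $I=[0,1]^n$ and $I'=[\frac14,\frac34]^n$. For a Young function $\Psi$, that is, a convex increasing bijection of $[0,\infty)$, we write
$$
\norm{f}_\Psi=\inf\Big\{\lambda>0:\int\Psi(|f|/\lambda)\le1\Big\}.
$$
The space $L^\Psi(I)$ consists of the functions supported in $I$ for which this norm is finite.

\begin{thm}\label{thm:nec}
Let $m,n\ge2$. There is a bounded function $\Omega$ with mean value zero on $\mathbb S^{mn-1}$ that has the following property. Let $\Psi_1,\dots,\Psi_m$ be Young functions, and suppose that one of the following holds.
\begin{enumerate}
\item[(i)] Estimate \eqref{eq:weak}, with $|T_\Omega|$ in place of $T^*_\Omega$ and $\Psi_i$ in place of $\Phi_{\alpha_i}$, holds for all bounded $f_i$ supported in $I$.
\item[(ii)] $T^*_\Omega(\vec f\,)<\infty$ almost everywhere whenever $f_i\in L^{\Psi_i}(I)$.
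\end{enumerate}
Then there is a constant $C$ such that
\begin{equation}\label{eq:nec}
\Psi_i^{-1}(t)\,\Psi_l^{-1}(t)\le C\,\frac{t^2}{\log t}\qquad\text{for all } t\ge2\text{ and } i\ne l .
\end{equation}
\end{thm}

\begin{proof}
\emph{The kernel.} Let $N$ be a large integer. Let $A_N$ be the union of the cubes of side $N^{-5}$ centered at the points
$$
N^{-1}\big(k+(\tfrac14,\dots,\tfrac14)\big),\qquad k\in\{0,\dots,N-1\}^n .
$$
Define $A_N'$ in the same way with $\frac34$ in place of $\frac14$. Both sets lie in $I$ and have measure $1/H$, where $H=N^{4n}$.

If $y\in A_N$ and $y'\in A'_N$, then $y-y'$ is within distance $\sqrt nN^{-5}$ of one of at most $(2N)^n$ vectors, each of length at least $1/(2N)$. So the set $D_N\subset\mathbb S^{n-1}$ of the directions of these differences is covered by $(2N)^n$ caps of radius $\lesssim N^{-4}$. Since $n\ge2$, its measure is
$$
\lesssim N^{n-4(n-1)}\le N^{-2}.
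$$
Fix $N_0$ so large that $D=\bigcup_{N\ge N_0}D_N$ has normalized measure at most $1/(2m^2)$.

Let $\mathcal D$ be the set of $\vec y\in\mathbb S^{mn-1}$ such that the direction of $y_l-y_i$ lies in $D$ for some $i\ne l$. By rotation invariance, the direction of each $y_l-y_i$ is uniformly distributed on $\mathbb S^{n-1}$. Hence the normalized measure $\theta$ of $\mathcal D$ is at most $1/2$. We take
$$
\Omega=\chi_{\mathcal D}-\theta .
$$
This function is bounded, has mean value zero, and is at least $1/2$ on $\mathcal D$.

\emph{A lower bound.} By symmetry it suffices to prove \eqref{eq:nec} for $i=1$ and $l=2$. For $N\ge N_0$ let
$$
f_1=H\chi_{A_N},\qquad f_2=H\chi_{A'_N},\qquad f_3=\cdots=f_m=\chi_I .
$$
The sets $A_N$ and $A_N'$ are at positive distance from each other, so the integral that defines $T_\Omega(\vec f\,)(x)$ converges absolutely. If $x-y_1\in A_N$ and $x-y_2\in A'_N$, then the direction of $y_2-y_1$ lies in $D$. Therefore $K(\vec y\,)\ge\frac12|\vec y\,|^{-mn}$ wherever the integrand is nonzero.

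Each $f_i$ has integral $N^{-n}$ over every cube of the grid of mesh $1/N$ in $I$. Hence, for $x\in I'$ and $C_n/N\le\rho\le1/8$,
$$
\int_{\rho<|y|\le2\rho}f_i(x-y)\,dy\gtrsim\rho^n .
$$
Each dyadic $\rho$ in this range thus contributes at least a positive constant to $T_\Omega(\vec f\,)(x)$. For large $N$ we get
\begin{equation}\label{eq:lower}
T_\Omega(\vec f\,)(x)\gtrsim\log H\qquad\text{for all }x\in I' .
\end{equation}

\emph{An upper bound.} We claim that either hypothesis provides a constant $C_1$, independent of $N$, such that
\begin{equation}\label{eq:upper}
\inf_{I'}|T_\Omega(\vec f\,)|\le C_1\prod_{i=1}^m\norm{f_i}_{\Psi_i}.
\end{equation}
Under (i), take $\lambda_i=t\norm{f_i}_{\Psi_i}$ with $t\ge1$. By convexity the right-hand side of \eqref{eq:weak} is at most $Cm/t$. This is smaller than $|I'|$ when $t$ is large, and \eqref{eq:upper} follows.

Under (ii) we argue as in Banach's continuity principle. Let $\eta=2^{-m-1}|I'|$, and consider the sets
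$$
\mathcal F_k=\big\{\vec g:\ |\{x\in I':T^*_\Omega(\vec g\,)(x)>k\}|\le\eta\big\},\qquad k=1,2,\dots
$$
They cover the Banach space $\prod_iL^{\Psi_i}(I)$. They are closed by Fatou's lemma, because convergence in $L^{\Psi_i}(I)$ implies convergence in $L^1$. By Baire's theorem, some $\mathcal F_k$ contains a product of closed balls with centers $g_i^0$ and radius $\tau>0$.

If $\norm{g_i}_{\Psi_i}\le\tau$ for all $i$, write $g_i=(g_i^0+g_i)-g_i^0$ and expand by multilinearity. Each of the $2^m$ resulting tuples lies in $\mathcal F_k$. So $T^*_\Omega(\vec g\,)\le2^mk$ on at least half of $I'$, and \eqref{eq:upper} follows by homogeneity.

Finally, $\norm{f_i}_{\Psi_i}=H/\Psi_i^{-1}(H)$ for $i=1,2$, while the other norms do not depend on $N$. So \eqref{eq:lower} and \eqref{eq:upper} give \eqref{eq:nec} for $t=N^{4n}$ and all large $N$. The remaining values of $t$ follow from the monotonicity of the $\Psi_i^{-1}$.
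\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity, and of Corollary \ref{cor:half}]
The function $T^\epsilon_\Omega(\vec f\,)(x)$ is bounded on each half-line $\epsilon\ge\epsilon_0>0$. So $T^*_\Omega(\vec f\,)$ is finite wherever the limit in \eqref{eq:pv} exists and is finite. Consequently each of (b) and (d) implies hypothesis (ii) of Theorem \ref{thm:nec} with $\Psi_i=\Phi_{\alpha_i}$, and (c) implies hypothesis (i). Since $\Phi_\alpha^{-1}(t)$ is comparable to $t(\log t)^{-\alpha}$ for $t\ge2$, estimate \eqref{eq:nec} is exactly \eqref{eq:cond}.

If all the $\Psi_i$ equal $\Psi$, then \eqref{eq:nec} says that $\Psi^{-1}(t)\le C\Phi_{1/2}^{-1}(t)$ for $t\ge2$. This means that $\Phi_{1/2}(u)\le\Psi(Cu)$ for large $u$, and so $L^\Psi(I)\subset L(\log L)^{1/2}$. The converse direction of the corollary is (d) with all $\alpha_i=1/2$.
\end{proof}

\section{Sparse estimates}

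A family $\mathcal S$ of cubes is \emph{sparse} if its members $Q$ contain pairwise disjoint subsets of measure at least $|Q|/2$. Sparse bounds for $L_\Omega$ were proved in \cite{CCDO}. Barron \cite{Bar} obtained them for the bilinear operator, with $L^p$ averages, $p>1$, of the inputs. Proposition \ref{prop:local} allows Orlicz averages with the exponents of Theorem \ref{thm:main}. We write
$$
\norm{f}_{\alpha,Q}=\inf\Big\{\lambda>0:\frac1{|Q|}\int_Q\Phi_\alpha(|f|/\lambda)\le1\Big\}.
$$

\begin{thm}\label{thm:sparse}
Let $n\ge1$ and $1<q<\infty$, and let $\alpha_1,\dots,\alpha_m>0$ satisfy \eqref{eq:cond}. For all bounded compactly supported functions $f_1,\dots,f_m,h$ there is a sparse family $\mathcal S$ such that
$$
\int_{\R^n}T^*_\Omega(\vec f\,)\,|h|\,dx\lesssim\norm{\Omega}_{L^\infty}\sum_{Q\in\mathcal S}|Q|\Big(\frac1{|Q|}\int_Q|h|^q\Big)^{1/q}\prod_{i=1}^m\norm{f_i}_{\alpha_i,3Q}.
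$$
\end{thm}

\begin{proof}
We use the recursion of Lerner \cite{Ler}. By H\"older's inequality we may assume $q\le2$. For a cube $Q$ set
$$
T^*_Q=\chi_Q\sup_{0<\epsilon\le\ell(Q)}\big|T^\epsilon_\Omega(\vec f\,)-T^{\ell(Q)}_\Omega(\vec f\,)\big| .
$$
This function depends only on the $f_i\chi_{3Q}$. We claim that there are disjoint dyadic subcubes $P$ of $Q$ with $\sum|P|\le|Q|/2$ and
\begin{equation}\label{eq:rec}
\int T^*_Q|h|\le C|Q|\Big(\frac1{|Q|}\int_Q|h|^q\Big)^{1/q}\prod_{i=1}^m\norm{f_i}_{\alpha_i,3Q}+\sum_P\int T^*_P|h| .
\end{equation}

To prove this we may assume that each $f_i$ is supported in $3Q$ and that $\norm{f_i}_{\alpha_i,3Q}=\tau$, where $\tau<1$ is a small constant. Proposition \ref{prop:local} then applies with $V=m3^n\tau|Q|$. We choose $\tau$ so that $C_0V\le2^{-n-2}|Q|$.

Let the cubes $P$ be the maximal dyadic subcubes of $Q$ with $|P\cap E|>2^{-n-1}|P|$. They cover $Q\cap E$ up to a null set, and $\sum|P|\le|Q|/2$. By maximality $|P\cap E|\le|P|/2$. So $P$ meets $E^c$, and every $\epsilon\ge\ell(P)$ is admissible at every point of $P$. Therefore
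$$
T^*_Q\le2\chi_QT^E_\Omega(\vec f\,)+\sum_PT^*_P\qquad\text{almost everywhere}.
$$
H\"older's inequality and Proposition \ref{prop:local} with $r=q'$ now give \eqref{eq:rec}.

Let $Q_0$ be a cube that contains all the supports and whose side exceeds $\sqrt m$ times the diameter of their union. Then $T^*_\Omega(\vec f\,)=T^*_{Q_0}$ on the support of $h$. We iterate \eqref{eq:rec} starting from $Q_0$, and let $\mathcal S$ consist of all the cubes obtained. This family is sparse. The remainder after $k$ steps is at most the integral of $2T^*_\Omega(\vec f\,)|h|$ over a set of measure at most $2^{-k}|Q_0|$. It tends to zero by Theorem \ref{thm:Lp}.
\end{proof}

\section{Proofs of the technical lemmas}

\subsection{The proof of Lemma \ref{lem:single}}

We have $H^i_j\big(f(2^{-j}\cdot)\big)=(H^i_0f)(2^{-j}\cdot)$. By scaling and symmetry we may therefore take $j=0$ and $i=1$, and we write $H=H^1_0$. Plancherel's theorem gives
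\begin{equation}\label{eq:Planch}
\norm{Hf}_{L^2}^2=\int_{\R^n}W(\xi)|\widehat f(\xi)|^2d\xi,\qquad
W(\xi)=\int_{\R^{(m-1)n}}|\widehat{K_0}(\xi,\zeta)|^2d\zeta .
\end{equation}
Part (i) follows at once.

Let $K^\flat=K\chi_{\{1\le|\vec y\,|\le2\}}$ and $W^\flat(\xi)=\int|\widehat{K^\flat}(\xi,\zeta)|^2d\zeta$. By \eqref{eq:Kj} and the homogeneity of $K$,
$$
\widehat{K_0}(\xi,\zeta)=\frac1{\log2}\int_1^2\widehat{K^\flat}(t\xi,t\zeta)\frac{dt}t .
$$
Consequently
\begin{equation}\label{eq:W}
W(\xi)\lesssim\int_1^2W^\flat(t\xi)\,dt,\qquad\int_{\R^n}W^\flat=\|K^\flat\|_{L^2}^2\lesssim1 .
\end{equation}

\emph{Part} (ii). The function $W^\flat$ is the Fourier transform of
$$
v\mapsto\iint K^\flat(y+v,z)\overline{K^\flat(y,z)}\,dy\,dz ,
$$
which is supported in $\{|v|\le4\}$. Take $\kappa\in C_c^\infty(\R^n)$ equal to $1$ on this ball. Then $W^\flat=W^\flat*\widehat\kappa$, as in \cite[Lemma 2.1]{GN}. For every unit vector $e$ we obtain
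$$
\int_\R W^\flat(te)\,dt\le\|W^\flat\|_{L^1}\sup_{\xi}\int_\R|\widehat\kappa(te-\xi)|\,dt\lesssim1 .
$$
By \eqref{eq:W} it follows that $W(\xi)\lesssim|\xi|^{-1}$, and \eqref{eq:Planch} gives (ii).

\emph{Part} (iii). For a dyadic cube $R$ of side $1$, let $B_R=\sum_{Q\subset R}b_Q$ and $v_R=\sum_{Q\subset R}|Q|\le1$. The function $HB_R$ is supported in $9R$, and these cubes have bounded overlap. Hence $\norm{HB}_{L^2}^2\lesssim\sum_R\norm{HB_R}_{L^2}^2$. By \eqref{eq:Planch}, \eqref{eq:W}, and a change of variables,
$$
\norm{HB_R}_{L^2}^2\lesssim\int_{\R^n}W^\flat(\xi)\int_{1/2}^1|\widehat{B_R}(t\xi)|^2dt\,d\xi
\lesssim\sup_{\xi}\int_{1/2}^1|\widehat{B_R}(t\xi)|^2dt .
$$
It suffices to show that the last integral is $\lesssim2^{-s/2}v_R$ for every $\xi$.

If $|\xi|\le2^{s/2}$, the cancellation of the $b_Q$ gives $|\widehat{B_R}(t\xi)|\lesssim2^{-s}|\xi|v_R\le2^{-s/2}v_R$, which is more than enough.

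If $|\xi|>2^{s/2}$, we use Wiener's argument. Take a Schwartz function $\gamma\ge\chi_{[1/2,1]}$ on $\R$ with $\widehat\gamma$ supported in $[-1,1]$. Then
\begin{align*}
\int_{1/2}^1|\widehat{B_R}(t\xi)|^2dt
&\le\iint\widehat\gamma\big(\xi\cdot(y-y')\big)B_R(y)\overline{B_R(y')}\,dy\,dy'\\
&\lesssim v_R\,\sup_{y'}\int_{\{|\xi\cdot(y-y')|\le1\}}|B_R(y)|\,dy .
\end{align*}
The last domain of integration is a slab of width at most $2\cdot2^{-s/2}$. The cubes $Q\subset R$ that meet it have side $2^{-s}$, so they lie in the intersection of $R$ with a slab of width $\lesssim2^{-s/2}$. Their total measure is therefore $\lesssim2^{-s/2}$. Since $\norm{b_Q}_{L^1}\le|Q|$, the last integral is $\lesssim2^{-s/2}$. This proves (iii). \qed

\subsection{The proof of Lemma \ref{lem:key}}

By Fatou's lemma we may assume that $\mathcal Q$ is finite. Denote by $U$ the maximal function to be estimated, and put
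$$
V_j=\sum_{j(Q)=j-s}|Q| .
$$
Then $\sum_jV_j\le V$ and $\norm{B_{j-s}}_{L^2}\le2^LV_j^{1/2}$. Our aim is to write $U\le X+Y$ with
\begin{equation}\label{eq:XY}
\norm{X}_{L^1}\lesssim\eta V,\qquad\norm{Y}_{L^2}\lesssim\eta V^{1/2},\qquad\text{where }\eta=L\,2^{-s/5}.
\end{equation}

This will suffice. Indeed, \eqref{eq:size} gives $U\lesssim Z=\sum_jP_j|B_{j-s}|$, and Lemma \ref{lem:Marc} gives $\norm{Z}_{L^p}\lesssim V^{1/p}$ for all $1\le p<\infty$. So H\"older's inequality yields
\begin{align*}
\int U^r&\lesssim\int(X^{1/2}+Y^{1/2})Z^{r-1/2}\\
&\le\norm{X}_{L^1}^{1/2}\norm{Z}_{L^{2r-1}}^{r-1/2}+\norm{Y}_{L^2}^{1/2}\norm{Z}_{L^{(4r-2)/3}}^{r-1/2}
\lesssim\eta^{1/2}V ,
\end{align*}
which is the assertion of the lemma.

\emph{The frequency decomposition.} Set $k_0=\lfloor s/2\rfloor$ and
$$
T_{j,k}=T_j(S_{k-j}B_{j-s},S_{k-j}u_2,\dots,S_{k-j}u_m).
$$
The kernel $K_j$ and all the inputs lie in $L^2$, so we have pointwise
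$$
T_j(B_{j-s},u_2,\dots,u_m)=T_{j,k_0}+\sum_{k>k_0}(T_{j,k}-T_{j,k-1}).
$$

For the first term we use the cancellation of the $b_Q$, which gives $\norm{S_\nu b_Q}_{L^1}\lesssim2^\nu\ell(Q)|Q|$. By \eqref{eq:size},
\begin{equation}\label{eq:low}
\sum_j\norm{T_{j,k_0}}_{L^1}\lesssim\sum_j2^{k_0-s}V_j\le2^{-s/2}V .
\end{equation}

Now let $k>k_0$, and abbreviate $\nu=k-j$. Fix an integer $a\ge1$ with $(m-1)2^{1-a}\le1/4$. We telescope $T_{j,k}-T_{j,k-1}$ one entry at a time, so that each resulting term has $\Delta_\nu$ in exactly one entry. In the term that has $\Delta_\nu$ in the first entry, we further write each of the other cutoffs as $S_{\nu-a}$ plus at most $a$ operators $\Delta_{\nu-a'}$, $0\le a'<a$. In this way $T_{j,k}-T_{j,k-1}$ becomes a sum of a bounded number of terms of two kinds:
\begin{align*}
\mathrm I_{j,k}&=T_j(\Delta_\nu B_{j-s},S_{\nu-a}u_2,\dots,S_{\nu-a}u_m),\\
\mathrm{II}_{j,k}&=T_j(R_1B_{j-s},R_2u_2,\dots,R_mu_m).
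\end{align*}
Here each $R_i$ is a convolution operator whose kernel has $L^1$ norm $\lesssim1$, and $R_l=\Delta_{\nu-a'}$ for some $l\ge2$ and $0\le a'<a$. The list of terms, including the values of $l$ and $a'$, does not depend on $j$ or $k$. Put
$$
\eta_k=\min\big(2^{-s/4},\,2^{L-k/2}\big).
$$

\emph{Terms of the first kind.} Apply \eqref{eq:factor} with $i=1$. Parts (i) and (iii) of Lemma \ref{lem:single} bound $\norm{\mathrm I_{j,k}}_{L^2}$ by a multiple of $2^{-s/4}V_j^{1/2}$. Part (ii) bounds it by a multiple of $2^{-k/2}2^LV_j^{1/2}$. So $\norm{\mathrm I_{j,k}}_{L^2}\lesssim\eta_kV_j^{1/2}$.

By the choice of $a$, the spectrum of $\mathrm I_{j,k}$ lies in $\{2^{\nu-2}\le|\xi|\le2^{\nu+2}\}$. Lemma \ref{lem:partial} now gives
\begin{equation}\label{eq:I}
\Big\|\sup_J\Big|\sum_{j\ge J}\mathrm I_{j,k}\Big|\Big\|_{L^2}\lesssim\eta_kV^{1/2}.
\end{equation}

\emph{Terms of the second kind.} Here we use the factorization \eqref{eq:factor} twice, first with $i=1$ and then with $i=l$. Together with the Cauchy--Schwarz inequality and Lemma \ref{lem:single}, it gives
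\begin{align*}
\norm{\mathrm{II}_{j,k}}_{L^1}&\lesssim\|H^1_jR_1B_{j-s}\|_{L^2}\norm{R_lu_l}_{L^2}
\lesssim2^{-s/4}V_j^{1/2}\norm{R_lu_l}_{L^2},\\
\norm{\mathrm{II}_{j,k}}_{L^1}&\lesssim\norm{R_1B_{j-s}}_{L^2}\|H^l_jR_lu_l\|_{L^2}
\lesssim2^{L-k/2}V_j^{1/2}\norm{R_lu_l}_{L^2}.
\end{align*}
Since $\sum_j\norm{\Delta_{k-j-a'}u_l}_{L^2}^2\lesssim\norm{u_l}_{L^2}^2\le V$, we obtain
\begin{equation}\label{eq:II}
\sum_j\norm{\mathrm{II}_{j,k}}_{L^1}\lesssim\eta_k\sum_jV_j^{1/2}\norm{\Delta_{k-j-a'}u_l}_{L^2}\lesssim\eta_kV .
\end{equation}

\emph{Summation.} We have
$$
\sum_{k>k_0}\eta_k\le(2L+s)2^{-s/4}+\sum_{k>2L+s}2^{L-k/2}\lesssim L\,2^{-s/5}=\eta .
$$
Let $X$ be the sum of all the functions $|T_{j,k_0}|$ and $|\mathrm{II}_{j,k}|$, and let
$$
Y=\sum_{k>k_0}\sup_J\Big|\sum_{j\ge J}\mathrm I_{j,k}\Big| .
$$
Then $U\le X+Y$, and \eqref{eq:XY} follows from \eqref{eq:low}, \eqref{eq:I}, and \eqref{eq:II}. \qed

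\begin{thebibliography}{99}

\bibitem{Bar} A. Barron, \emph{Weighted estimates for rough bilinear singular integrals via sparse domination}, New York J. Math. \textbf{23} (2017), 779--811.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. \textbf{78} (1956), 289--309.

\bibitem{Cen} X. Cen, \emph{Sharp logarithmic bounds and endpoint estimates for multilinear rough singular integral operators}, arXiv:2612.01785.

\bibitem{Ch} M. Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. \textbf{128} (1988), 19--42.

\bibitem{CR} M. Christ and J. L. Rubio de Francia, \emph{Weak type $(1,1)$ bounds for rough operators, II}, Invent. Math. \textbf{93} (1988), 225--237.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{On commutators of singular integrals and bilinear singular integrals}, Trans. Amer. Math. Soc. \textbf{212} (1975), 315--331.

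\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio, and Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE \textbf{10} (2017), 1255--1284.

\bibitem{DS} G. Dosidis and L. Slav\'ikov\'a, \emph{Multilinear singular integrals with homogeneous kernels near $L^1$}, Math. Ann. \textbf{389} (2024).

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.

\bibitem{GHH} L. Grafakos, D. He, and P. Honz\'ik, \emph{Rough bilinear singular integrals}, Adv. Math. \textbf{326} (2018), 54--78.

\bibitem{GHHP1} L. Grafakos, D. He, P. Honz\'ik, and B. J. Park, \emph{Multilinear rough singular integral operators}, J. London Math. Soc. \textbf{109} (2024); arXiv:2207.00764.

\bibitem{GHHP2} L. Grafakos, D. He, P. Honz\'ik, and B. J. Park, \emph{On pointwise a.e.\ convergence of multilinear operators}, Canad. J. Math. \textbf{76} (2024).

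\bibitem{GHS} L. Grafakos, D. He, and L. Slav\'ikov\'a, \emph{Failure of the H\"ormander kernel condition for multilinear Calder\'on--Zygmund operators}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019), 382--388.

\bibitem{GN} L. Grafakos and H. V. Nguyen, \emph{Multilinear Fourier multipliers with minimal Sobolev regularity, I}, Colloq. Math. \textbf{144} (2016), 1--30; arXiv:1504.06915.

\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{Hof} S. Hofmann, \emph{Weak $(1,1)$ boundedness of singular integrals with nonsmooth kernel}, Proc. Amer. Math. Soc. \textbf{103} (1988), 260--264.

\bibitem{Hon} P. Honz\'ik, \emph{Multilinear rough singular integral operators may not be of the weak type at the endpoint}, arXiv:2610.10856.

\bibitem{Ler} A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. \textbf{22} (2016), 341--349.

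\bibitem{MT} A. Miyachi and N. Tomita, \emph{Minimal smoothness conditions for bilinear Fourier multipliers}, Rev. Mat. Iberoam. \textbf{29} (2013), 495--530.

\bibitem{Park} B. J. Park, \emph{Multilinear estimates for maximal rough singular integrals}, Ann. Sc. Norm. Super. Pisa Cl. Sci.

\bibitem{See} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

\bibitem{STW} A. Seeger, T. Tao, and J. Wright, \emph{Singular maximal functions and Radon transforms near $L^1$}, Amer. J. Math. \textbf{126} (2004), 607--647.

\end{thebibliography}

\end{document}
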